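\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Three-body recombination of heavy-heavy-light systems at all temperatures in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero-range recombination problem for two heavy atoms and one light atom analytically in the limit of large mass ratio. The interspecies scattering length $a_{12}$ is negative, the heavy-heavy scattering length $a_{11}$ may have either sign, and the temperature is arbitrary. No hyper-spherical channel is discarded. We obtain the modulus and phase of the Efimov reflection amplitude, which at general energies has so far required numerical solution of integral equations. At low energy we also obtain the next order in the mass expansion. For complete short-range absorption the thermal average is explicit from threshold to unitarity, both for the $s$-wave and for the sum over all Efimov partial waves. The latter rate is proportional to the heavy-heavy pair correlation function at the distance $|a_{12}|$, and an $a_{12}^2/T$ law separates the known $a_{12}^4$ and $1/T^2$ laws. The formulas reproduce the mass expansions of the exact threshold and unitary limits. Their accuracy for Cs-Cs-Li is discussed.
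\end{abstract}

\maketitle

\section{Introduction}

Efimov states \cite{efimov,braaten} show up in cold gases as peaks in the three-body loss. The peaks lie closest together for two heavy atoms and one light atom, and several consecutive ones have been observed in Cs-Li mixtures \cite{pires,tung,ulmanis,hafner}. In these experiments the two scattering lengths and the thermal wavelength can all be comparable. A theory must then keep all three.

Mikkelsen, Jensen, Fedorov and Zinner \cite{mikkelsen} did so numerically, by adding an imaginary core to the lowest adiabatic hyper-spherical potential. They found that a negative heavy-heavy scattering length $a_{11}$ strongly enhances the loss and makes it temperature dependent even for small interspecies scattering length $a_{12}$. Closed expressions within the adiabatic approximation followed in \cite{fedorov}.

The most complete zero-range theory is that of Petrov and Werner \cite{pw}, which extends \cite{rem}. It avoids the adiabatic approximation and expresses the rate through a reflection amplitude $s_{11}$. Away from threshold and unitarity this amplitude is computed numerically for each mixture. The treatment covers $a_{11}\le0$ and total angular momentum $L=0$. The threshold rate is known analytically for $a_{11}=0$ \cite{hhp}. Related work gives corrections for small $a_{11}$ \cite{acharya}, numerical thermal rates for $a_{12}>0$ \cite{emmons}, scaling laws for widely separated scattering lengths \cite{dincao}, and a two-channel model of shallow-dimer formation \cite{giannakeas}. We know of no analytic solution that connects threshold to unitarity in heavy-heavy-light systems.

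The natural starting point at large mass ratio is the Born-Oppenheimer approximation \cite{fonseca}. It fails precisely where the capture takes place, at the heavy-heavy distance $|a_{12}|$ where the bound state of the light atom enters the continuum. Such crossings were studied for electron detachment by Demkov \cite{demkov}, and Devdariani and Demkov \cite{devdariani} solved a linearized crossing with quantum nuclear motion. We borrow this picture. To apply it here we must derive the crossing from the three-body equations, connect it to the Efimov region, and treat heavy atoms whose wavelength exceeds $|a_{12}|$.

The purpose of this paper is to carry out these steps and obtain $s_{11}$ at all energies. The main results are the amplitude in Eqs.(\ref{theta}) and (\ref{uniform}) and the recombination coefficients in Eqs.(\ref{lowT}), (\ref{swave}) and (\ref{allL}). They include positive $a_{11}$, higher partial waves and heavy fermions, which lie outside the calculations of \cite{mikkelsen,pw}. The method is matched asymptotic expansion in the mass ratio. Orders of neglected terms follow from power counting and are stated up to logarithms. They are not rigorous remainder bounds.

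Section II contains the exact equation and the loss formula, and section III the solution. The dependence on scattering lengths and temperature is derived in section IV. Section V compares with exact limits and with the Cs-Li system, and section VI concludes.

\section{Notation and basic ingredients}

We first write the three-body equation in a form suited to large mass ratios. We then recall how its solution determines the loss.

\subsection{Zero-range equation}

Particles 1 and 3 are identical and heavy, and particle 2 is light. We put $a=-a_{12}>0$ and
\begin{equation}
c=\frac{m_1}{m_1+m_2},\quad
\epsilon=\sqrt{1-c^2},\quad \mu=c\,m_2 .
\end{equation}
The small parameter is $\epsilon\approx\sqrt{2m_2/m_1}$. The energy is $E=\hbar^2k^2/2\mu$, with $k^2\to k^2+i0$ understood. We shall often use $p_0=k/\epsilon$, which for small $\epsilon$ is the relative momentum of the heavy atoms when they carry all the energy.

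Let $\mathbf r$ join the heavy atoms, and let $\mathbf y$ be the position of the light atom relative to their midpoint. The conjugate momenta are $\mathbf p$ and $\mathbf q$. Away from the heavy-light contacts, $D\psi=0$ with
\begin{equation}
D=2(1-c)\,h+c'q^2-k^2,\qquad c'=(1+c)/2 .
\end{equation}
Here $h=-\nabla_r^2$, supplied with the contact condition for $a_{11}$. The contacts at $\mathbf y=\pm\mathbf r/2$ act as sources of amplitude $A(\mathbf r)$, so that
\begin{equation}
\psi=\int\frac{d^3q}{\pi^2}\,e^{i\mathbf q\cdot\mathbf y}\,
D^{-1}\cos(\mathbf q\cdot\mathbf r/2)\,A(\mathbf r).
\end{equation}
This form holds for even $L$ if the heavy atoms are bosons and for odd $L$ if they are fermions. The other sectors have no Efimov attraction and no loss in the zero-range limit.

The regular part of $\psi$ at $\mathbf y=\mathbf r/2$ must equal $A/a$. We split $D^{-1}$ into its value $D_0^{-1}$ for $a_{11}=0$ and a remainder. This gives the Skorniakov-Ter-Martirosian equation \cite{stm} in the form
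\begin{equation}
\left[1/a+\xi(p)-X-Y\right]A=0,
\label{exact}
\end{equation}
where $\xi(p)=\sqrt{\epsilon^2p^2-k^2}$ and
\begin{align}
X(\mathbf p,\mathbf p')&=\frac{1}{2\pi^2}\,
\frac{1}{p^2+p'^2-2c\,\mathbf p\cdot\mathbf p'-k^2},\\
Y&=\int\frac{d^3q}{\pi^2}\cos\frac{\mathbf q\cdot\mathbf r}{2}
\left(D^{-1}-D_0^{-1}\right)\cos\frac{\mathbf q\cdot\mathbf r}{2}.
\label{Y}
\end{align}
For $p<p_0$ the outgoing-wave condition means $\xi=-i|\xi|$.

With $\bar{\mathbf p}=(\mathbf p+\mathbf p')/2$, the denominator of $X$ equals $c'(\mathbf p-\mathbf p')^2+2(1-c)\bar p^2-k^2$. Fourier transformation in $\mathbf p-\mathbf p'$ gives its exact Weyl symbol,
\begin{equation}
X(p,r)=\frac{e^{-\xi' r}}{c'r},\qquad
\xi'^2=\frac{\epsilon^2p^2}{c'^2}-\frac{k^2}{c'} .
\label{weyl}
\end{equation}
Since $c'=1+O(\epsilon^2)$, we may replace it by $e^{-\xi r}/r$ through the first two orders in $\epsilon$.

\subsection{Loss formula}

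At short distances the wave function behaves as the hyper-radius to the powers $-2\pm is_0$. A wave leaving this region returns with amplitude $s_{11}$. The core reflects it again with probability $e^{-4\eta}$, and the rest is lost to deep dimers. The reflection phase and $\eta$ play the roles of the two optical parameters in \cite{mikkelsen}.

We write the round-trip amplitude as $e^{-2\eta+2i\Theta}$, where
\begin{equation}
\Theta=\vartheta+iF/2,\qquad |s_{11}|=e^{-F}.
\end{equation}
The recombination coefficient is defined by $\dot n_2=-\alpha n_1^2n_2$. For a non-degenerate gas, Eq.(9) of \cite{pw}, applied to each Efimov partial wave, reads
\begin{align}
\alpha&=\frac{16\pi^2\hbar}{\mu\epsilon p_T^4}
\sum_L(2L+1)\int_0^\infty P_L\,e^{-\zeta}d\zeta,
\label{alpha}\\
P_L&=\frac{\sinh2\eta_L\,\sinh F_L}
{\sinh^2(\eta_L+F_L/2)+\sin^2\vartheta_L}.
\label{prob}
\end{align}
Here $\zeta=E/k_BT=p_0^2/p_T^2$, and we define
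\begin{equation}
p_T^2=\frac{2\mu k_BT}{\hbar^2\epsilon^2}\approx\frac{m_1k_BT}{\hbar^2},
\qquad \tau=a^2p_T^2 .
\end{equation}
Complete absorption, $\eta=\infty$, gives $P=1-e^{-2F}$.

For $a_{11}>0$ part of the flux $1-|s_{11}|^2$ escapes as a shallow heavy dimer and a light atom. By reciprocity, the loss of free atoms into deep dimers is then Eq.(\ref{prob}) multiplied by the fraction that escapes as three free atoms. Throughout, $\alpha$ counts deep dimers only.

\section{Three-body recombination}

It remains to calculate $\Theta$. We solve Eq.(\ref{exact}) first for fast and then for slow heavy atoms, and join the two solutions. We take $L=0$ unless otherwise stated. We write $u=rA$ and denote its one-dimensional Fourier transform by $\hat u(p)$.

\subsection{Fast heavy atoms}

In the variables $r$ and $\epsilon p$, Eq.(\ref{exact}) is semiclassical with $\epsilon$ as Planck's constant. The term $Y$ acts through the contact point $r=0$. Its matrix elements with a rapidly oscillating wave have no stationary point, and for an Efimov wave $r^{is_0}$ they are of order $e^{-\pi s_0}$. We omit $Y$ here and restore it in the next subsection. The symbol is then
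\begin{equation}
H(p,r)=1/a+\xi-e^{-\xi r}/r .
\label{symbol}
\end{equation}
It vanishes at
\begin{equation}
r={\cal R}(\xi)=\frac1\xi\,W\!\left(\frac{a\xi}{1+a\xi}\right),
\label{lambert}
\end{equation}
where $W$ is the principal branch of the Lambert function. With $z=\xi{\cal R}$ this is equivalent to ${\cal R}=a(e^{-z}-z)$. For small $\xi$ we have ${\cal R}\approx a-2a^2\xi$. For large $\xi$ we have ${\cal R}\approx z_0/\xi$ with $z_0=W(1)=0.5671$, so that $s_0\approx z_0/\epsilon$.

The WKB solution in momentum space is
\begin{equation}
\hat u=(\partial_rH)^{-1/2}Z,\qquad
Z(p)=Z(0)\exp\left(-i\!\int_0^p{\cal R}\,dp'\right).
\label{wkb}
\end{equation}
The wave leaves the core at $p=+\infty$ and returns at $p=-\infty$. On the way it passes the branch points $p=\pm p_0$, where WKB needs justification.

Near these points $a|\xi|\ll1$, and $H=1/a-1/r+2\xi+O(\xi^2r)$. If we extend $r$ to the whole line, then $r=i\partial_p$. The function $Z=(1/a+2\xi)\hat u$ is the transform of $u/r$ and obeys
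\begin{equation}
i\partial_pZ=Z/(1/a+2\xi).
\label{line}
\end{equation}
This equation is of first order, and its exact solution has the form (\ref{wkb}). The WKB solution therefore continues through both branch points without reflection.

The round trip gives $Z(-\Lambda)/Z(\Lambda)=\exp(2i\int_0^\Lambda{\cal R}\,dp)$ for large $\Lambda$. At $E=0$ the integral is $s_0\ln(a\Lambda)$ plus a constant. Together with the phase of the core it becomes $s_0\ln(a/a_3)$, which defines the three-body parameter $a_3$. The energy-dependent part is
\begin{equation}
\Theta_W=\int_0^\infty\!\left[{\cal R}\big(\sqrt{\epsilon^2p^2-k^2}\big)
-{\cal R}(\epsilon p)\right]dp .
\label{thetaW}
\end{equation}
Its imaginary part gives
\begin{equation}
F_W=\frac2\epsilon\,{\rm Im}\int_0^k{\cal R}\big(-i\sqrt{k^2-v^2}\big)\,dv .
\label{FW}
\end{equation}
The argument of $W$ has positive real part here, so ${\rm Re}\,W>0$. Hence $\epsilon F_W$ is a positive function of $ka$ alone. Inserting $\xi{\cal R}\approx z_0-z_0/[(1+z_0)a\xi]$ at negative energy and continuing, we find for $ka\gg1$
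\begin{equation}
F_W\approx\frac{\pi z_0}{\epsilon}\left[1-\frac{1}{(1+z_0)ka}\right].
\label{high}
\end{equation}

For $ka\ll1$ we put $k=i\kappa$ and split Eq.(\ref{thetaW}) at $\epsilon p=v$, where $\kappa\ll v\ll1/a$. Below $v$ we use ${\cal R}\approx a-2a^2\xi$. Above $v$ we expand in $\kappa^2$ and use $z$ as variable. Then
\begin{equation*}
-\frac{\epsilon\Theta_W}{a^2\kappa^2}=\ln\frac{2v}{\kappa}+\frac12
+\int_{av}^{z_0}\frac{(1+e^{-z})(e^{-z}-z)}{2z}\,dz .
\end{equation*}
The dependence on $v$ cancels. With $e^{-z_0}=z_0$ we obtain
\begin{align}
\Theta_W&\approx\frac{k^2a^2}{\epsilon}
\left[\ln\frac1{ka}+C+\frac{i\pi}2\right],
\label{small}\\
C&=\ln 2z_0-\int_0^{z_0}\frac{2-e^{-z}-e^{-2z}}{2z}\,dz=-0.5615 .\nonumber
\end{align}
In particular, $F_W\approx\pi\epsilon a^2p_0^2$.

\subsection{Slow heavy atoms}

When $p_0a\lesssim1$ the heavy atoms feel the boundary at $r=0$, and $a_{11}$ matters. For momenta of order $1/a$, Eq.(\ref{weyl}) gives $X=1/r-\xi+O(\epsilon^2)$. In Eq.(\ref{Y}) we put $q=\epsilon Q$, after which the cosines equal $1+O(\epsilon^2)$. Thus
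\begin{align*}
Y&\approx\frac{4\epsilon}{\pi}\int_0^\infty\! dQ
\left[\frac{Q^2}{Q^2+h-p_0^2}-\frac{Q^2}{Q^2+p^2-p_0^2}\right]\\
&=-2\epsilon\,\omega+2\xi(p),\qquad \omega=\sqrt{h-p_0^2-i0}.
\end{align*}
The free square roots cancel in Eq.(\ref{exact}). For every $L$ we are left with
\begin{equation}
\left[\frac1a-\frac1r+2\epsilon\,\omega\right]u=0 .
\label{reduced}
\end{equation}
The omitted terms of order $\epsilon^2$ are real differential operators, namely $-\xi^2r/2$ and a rescaling of $1/r$. Further absorptive terms start at order $\epsilon^3$.

We need the kernel of $\omega$. The $s$-wave kernel of $(h+y^2)^{-1}$ is
\begin{equation*}
\frac1{2y}\left[e^{-y|r-r'|}-\frac{1+a_{11}y}{1-a_{11}y}\,e^{-y(r+r')}\right].
\end{equation*}
The same $Q$-integral, with $y^2=Q^2-p_0^2$, then gives $\omega(r,r')=\omega_0(r-r')+\omega_1(r+r')$. Here $\omega_0$ is the kernel of $\sqrt{p^2-p_0^2}$ on the whole line. With $\kappa_0=-ip_0$,
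\begin{align}
\omega_0(x)&=-\frac{\kappa_0K_1(\kappa_0|x|)}{\pi|x|},\\
\omega_1(x)&=\frac1\pi\int_{\kappa_0}^\infty\!dy\,
\sqrt{y^2-\kappa_0^2}\;\frac{1+a_{11}y}{1-a_{11}y}\,e^{-yx}.
\label{omega1}
\end{align}
The function $K_1$ is the modified Bessel function. For $a_{11}>0$ the contour passes below the pole.

To extract the phase, put $x=r-a$ and write Eq.(\ref{reduced}) as $x\,u/r=-2\epsilon a\,\omega u$. The function $\tilde Z(p)=\int dr\,e^{-ipx}u/r$ is proportional to $e^{ipa}Z(p)$ and satisfies
\begin{equation*}
\partial_p\tilde Z=2i\epsilon a\int dr\,e^{-ipx}\,(\omega u)(r).
\end{equation*}
We integrate from $-\Lambda$ to $\Lambda$, with $\Lambda$ in the overlap region $1\ll\Lambda a\ll\epsilon^{-1/2}$. We normalize by $\tilde Z(\Lambda)+\tilde Z(-\Lambda)=2/a$ and define $e^{2i\theta}=\tilde Z(-\Lambda)/\tilde Z(\Lambda)$. The result is
\begin{equation}
\tan\theta=-2\pi\epsilon a^2\,(\omega u)_\Lambda(a),
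\label{tan}
\end{equation}
where the subscript removes Fourier components with $|p|>\Lambda$.

At order $\epsilon^0$, Eq.(\ref{reduced}) says $xu=0$, so $u=\delta(x)$. One iteration gives
\begin{equation}
u=\delta(x)-2\epsilon a\,r\;{\rm Pf}\,\frac{\omega(r,a)}{x}+O(\epsilon^2),
\label{iterate}
\end{equation}
where Pf is the symmetric finite part. Division by $x$ leaves a multiple of $\delta(x)$ undetermined. The symmetric choice makes the correction to $\tilde Z$ odd at large $|p|$, as our normalization requires.

\subsection{The reflection amplitude}

We insert Eq.(\ref{iterate}) in Eq.(\ref{tan}) and subtract the same expression for the whole line, whose phase is already contained in $\Theta_W$. The cutoff can be removed in the difference. The omitted differential operators act equally in the two problems at order $\epsilon^2$ and cancel. For $p_0a\lesssim1$ we obtain
\begin{equation}
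\Theta=s_0\ln(a/a_3)+\Theta_W+\Theta_1+\Theta_2+O(\epsilon^3),
\label{theta}
\end{equation}
with
\begin{align}
\Theta_1={}&-2\pi\epsilon a^2\,\omega_1(2a),
\label{theta1}\\
\Theta_2={}&4\pi\epsilon^2a^3\Big[{\rm Pf}\!\int_0^\infty\!
\frac{r\,(2\omega_0\omega_1+\omega_1^2)}{r-a}\,dr\nonumber\\
&\qquad\quad-\int_{-\infty}^0\frac{r\,\omega_0^2}{r-a}\,dr\Big].
\label{theta2}
\end{align}
In $\Theta_2$ the kernels are $\omega_0(r-a)$ and $\omega_1(r+a)$.

The leading imaginary part has a simple meaning. Let $\Gamma=-{\rm Im}\,\omega$, which is $\sqrt{p_0^2-h}$ restricted to the open states of the heavy pair. Equation (\ref{tan}) gives $F=4\pi\epsilon a^2\Gamma(a,a)$ for any fixed $L$. Expanding in eigenstates of $h$,
\begin{equation}
F_L=8\epsilon a^2\!\int_0^{p_0}\!dp\,\sqrt{p_0^2-p^2}\;v_L(p)^2+\delta_{L0}F_d .
\label{FL}
\end{equation}
The $v_L$ are the radial heavy-heavy scattering waves at $r=a$,
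\begin{equation}
v_0=\sin(pa-\arctan pa_{11}),\qquad v_{L>0}=pa\,j_L(pa).
\end{equation}
Each eigenstate of $h$ is a separate exit channel, with the light atom carrying the remaining energy. The term $F_d$ is present only for $a_{11}>0$ and belongs to the shallow heavy dimer,
\begin{equation}
F_d=\frac{8\pi\epsilon a^2}{a_{11}}\sqrt{p_0^2+a_{11}^{-2}}\;e^{-2a/a_{11}}.
\label{Fd}
\end{equation}
For $L=0$ the next order in Eq.(\ref{tan}) adds
\begin{equation}
F^{(2)}=-16\pi\epsilon^2a^3\;{\rm Pf}\!\int_0^\infty
\frac{r\,\Gamma(r,a)\,{\rm Re}\,\omega(r,a)}{r-a}\,dr .
\label{F2}
\end{equation}

We finally join the two energy ranges, taking $a_{11}\le0$ for simplicity. For $p_0a\gg1$ the endpoint dominates Eq.(\ref{omega1}), and $\Theta_1=O(\epsilon\sqrt{p_0a})$. This is smaller than $F_W$ by a factor $(p_0a)^{-3/2}$. When $\epsilon a^2p_0^2$ is no longer small, the matrix element of $\omega_1$ must be taken with the solution (\ref{wkb}) instead of $\delta(x)$. The endpoint then samples $Z(-p_0)^2$, where the wave is already attenuated, and the correction acquires a further factor $e^{-F}$. The two ranges thus overlap for $1\ll p_0a\ll\epsilon^{-1/2}$. At leading order, and at all energies,
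\begin{align}
F&=F_W\,\frac{8}{\pi p_0^2}\int_0^{p_0}\!dp\,\sqrt{p_0^2-p^2}\;v_0(p)^2,\nonumber\\
\vartheta&=s_0\ln(a/a_3)+{\rm Re}\,\Theta_W .
\label{uniform}
\end{align}
The factor multiplying $F_W$ is $1\mp J_1(2p_0a)/(p_0a)$ for $a_{11}=0$ and $a_{11}=-\infty$, respectively. The relative error of $F$ is $O(\epsilon)$ at low energy and $O(\epsilon^{3/4})$ where $F\sim1$. At higher energies $s_{11}$ becomes negligible in Eq.(\ref{prob}). For any fixed $\eta>0$, Eqs.(\ref{alpha}), (\ref{prob}) and (\ref{uniform}) therefore give the $s$-wave loss at every temperature by quadrature.

\section{Parameter dependence}

We now perform the thermal average. We start at low temperature, where $a_{11}$ is important, and continue to unitarity. We then add the higher partial waves and discuss the Efimov peaks.

\subsection{Heavy-heavy scattering length}

Let $\eta_L>0$ be fixed and $\epsilon\tau\ln(1/\epsilon)\ll1$. Both $F_L$ and the energy dependence of $\vartheta_L$ are then small. The probability $P_L$ equals $2{\cal L}_L$ times the continuum part of Eq.(\ref{FL}), where
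\begin{equation}
{\cal L}_L=\frac{\sinh2\eta_L}{2[\sinh^2\eta_L+\sin^2\vartheta_L(0)]} .
\end{equation}
We exchange the order of integration in Eq.(\ref{alpha}) and use
\begin{equation*}
\int_{p^2/p_T^2}^\infty d\zeta\,e^{-\zeta}\sqrt{\zeta p_T^2-p^2}
=\frac{\sqrt\pi}{2}\,p_T\,e^{-p^2/p_T^2}.
\end{equation*}
This gives
\begin{align}
\alpha&=\frac{32\pi^3\hbar a^4}{\mu}\sum_L{\cal L}_L\,G_L,
\label{lowT}\\
G_L&=\frac{4(2L+1)}{\sqrt\pi\,a^2p_T^3}\int_0^\infty dp\,e^{-p^2/p_T^2}\,v_L(p)^2 .
\label{GL}
\end{align}

For $L=0$ we write
\begin{equation*}
2v_0^2=1+\cos2pa-2\,{\rm Re}\!\int_0^\infty\! dt\,e^{2ipa-t(1+ipa_{11})} .
\end{equation*}
Both the $p$ and the $t$ integral are Gaussian, and we find
\begin{align}
G_0&=\frac1\tau\left[1+e^{-\tau}
-\frac{2\sqrt\pi}{|a_{11}|p_T}\,e^{w^2-\tau}\,{\rm erfc}\,w\right],\nonumber\\
w&=\frac{1-a\,a_{11}p_T^2}{|a_{11}|\,p_T}.
\label{G0}
\end{align}
This holds for both signs of $a_{11}$. It reduces to $(1\mp e^{-\tau})/\tau$ for $a_{11}=0$ and $|a_{11}|=\infty$.

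At zero temperature $G_0=(1-a_{11}/a)^2$, so that
\begin{equation}
\alpha\propto a_{12}^2\,(a_{12}+a_{11})^2 .
\end{equation}
A negative $a_{11}$ enhances the loss, and the enhancement is cut off when $p_T|a_{11}|\sim1$, however small $a$ is. This explains the two numerical findings of \cite{mikkelsen} quoted in the introduction.

A positive $a_{11}$ instead produces a minimum. At $|a_{12}|=a_{11}$ the heavy-heavy wave has its node at the capture distance. There $v_0\approx(pa)^3/3$ and $G_0\approx5\tau^2/12$, so the leading-order threshold rate vanishes. The position of this minimum does not depend on the three-body parameter.

\subsection{Temperature}

For bosons with $m_1/m_2<38.6$ only $L=0$ has an Efimov effect \cite{helfrich}. We consider this wave alone and assume complete absorption, so that ${\cal L}_0=1$.

For $\tau\gg1$, Eq.(\ref{small}) gives $2F=2\pi\epsilon\tau\zeta$ wherever $e^{-2F}$ is not negligible. The integral in Eq.(\ref{alpha}) is then $2\pi\epsilon\tau/(1+2\pi\epsilon\tau)$. In the same range $G_0\to1/\tau$, while Eq.(\ref{lowT}) applies for $\epsilon\tau\ll1$. These ranges overlap, and both results are contained in
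\begin{equation}
\alpha_{L=0}=\frac{32\pi^3\hbar a^4}{\mu}\,
\frac{G_0}{1+2\pi\epsilon\tau}.
\label{swave}
\end{equation}
This is the leading term in $\epsilon$ at every temperature. For $\epsilon\tau\gg1$ it reaches the unitarity bound $16\pi^2\hbar/(\mu\epsilon p_T^4)$ of \cite{pw}.

\subsection{Higher partial waves}

As $\epsilon\to0$, all waves of the allowed parity with $L<z_0/\epsilon$ acquire an Efimov effect. We assume complete absorption in each and treat three overlapping temperature ranges.

For $\epsilon\tau\ll1$ the sum in Eq.(\ref{lowT}) can be extended to infinity. By Eq.(\ref{GL}), $g(a)=2\sum_LG_L$ is the pair correlation function of the unbound heavy atoms at distance $a$. The sum of $(2L+1)j_L^2(x)$ over even or odd $L$ is $[1\pm j_0(2x)]/2$. Hence
\begin{equation}
g(a)=\begin{cases}
1+e^{-\tau}+2G_0-2(1-e^{-\tau})/\tau, &\text{bosons},\\
1-e^{-\tau}, &\text{fermions}.
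\end{cases}
\label{g}
\end{equation}

For $1\ll\tau\ll\epsilon^{-2}$ the crossing takes place at $|r-a|\ll a$, and the centrifugal energy can be evaluated at $r=a$. Equation (\ref{line}) then holds with $p_0^2$ replaced by $p_0^2-L^2/a^2$. This gives $F_L=\pi\epsilon(a^2p_0^2-L^2)$ when that is positive, and zero otherwise. The weighted sum over every second $L$ becomes $\int L\,dL$. The $L$ integral contributes $\tau/2$, and
\begin{equation*}
\alpha=\frac{16\pi^3\hbar a^4}{\mu}\,\frac{1}{1+2\pi\epsilon\tau}.
\end{equation*}

For $\epsilon\tau\gg1$ the heavy motion is classical. A pair that travels from the core to $r=a$ releases the light atom with probability one, since $F_L\gg1$. With $\ell=\epsilon L$, the zero of Eq.(\ref{symbol}) gives the radial momentum as $\epsilon^2p_r^2=k^2+(z^2-\ell^2)/r^2$, where $r=a(e^{-z}-z)$. The passage is therefore allowed when $\ell^2$ is smaller than
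\begin{equation}
\ell_c^2(k^2a^2)=\min_{0\le z\le z_0}
\left[z^2+k^2a^2(e^{-z}-z)^2\right].
\end{equation}
Thus $\sum_L(2L+1)P_L=\ell_c^2/2\epsilon^2$, and $\alpha=8\pi^2\hbar a^2\Psi(\epsilon^2\tau)/(\mu\epsilon p_T^2)$ with
\begin{equation}
\Psi(\sigma)=\frac1\sigma\int_0^\infty d\zeta\,e^{-\zeta}\,\ell_c^2(\sigma\zeta).
\end{equation}
This function falls from $\Psi(0)=1$ to $z_0^2/\sigma$ at large $\sigma$.

The three ranges combine into one expression, valid at leading order for all temperatures,
\begin{equation}
\alpha=\frac{16\pi^3\hbar a^4}{\mu}\;g(a)\;
\frac{\Psi(\epsilon^2\tau)}{1+2\pi\epsilon\tau}.
\label{allL}
\end{equation}
The passage from threshold to unitarity thus involves three separate energies: $\hbar^2/m_1a^2$, $\hbar^2/\sqrt{m_1m_2}\,a^2$ and $\hbar^2/m_2a^2$. Between the last two the rate obeys
\begin{equation}
\alpha=\frac{4\pi^2\epsilon\hbar^3a_{12}^2}{\mu^2k_BT}.
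\end{equation}

\subsection{Efimov peaks}

For small $\eta$ the loss at energy $E$ peaks where $\vartheta$ is a multiple of $\pi$. We expand $\Theta_W+\Theta_1$ to first order in the energy for $a_{11}\le0$. At $a_{11}=0$ we have $\Theta_1=-\epsilon a\kappa_0K_1(2\kappa_0a)$, whose logarithm of the energy cancels that in Eq.(\ref{small}). The rest of Eq.(\ref{omega1}) can be expanded under the integral sign. With $b=2a/|a_{11}|$,
\begin{equation}
\vartheta(E)-\vartheta(0)\approx\epsilon a^2p_0^2
\Big[\ln\frac1\epsilon+C+\gamma-\frac12+2e^bE_1(b)\Big],
\end{equation}
where $\gamma$ is Euler's constant and $E_1$ the exponential integral. The shift of the peak in $\ln a$ is $-1/s_0$ times this quantity. Heating therefore moves the peaks toward smaller $|a_{12}|$, as seen numerically in \cite{pw}, and a negative $a_{11}$ increases the shift.

For $a_{11}>0$ the peaks have a width even when $\eta=0$ and $T=0$. In the denominator of Eq.(\ref{prob}), $\eta$ is then replaced by
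\begin{equation}
\eta+4\pi\epsilon\,(a/a_{11})^2e^{-2a/a_{11}} .
\end{equation}

\section{Comparison with exact results and experiment}

We test the expansion against results that were not used to derive it, and then turn to the Cs-Li measurements. Numbers refer to $^{133}$Cs-$^{133}$Cs-$^6$Li, where $\epsilon=0.291$. Our own numbers are direct evaluations of the displayed formulas.

\subsection{Threshold and unitarity}

For $a_{11}=0$ and $T=0$ the exact result of \cite{hhp} is, in our notation,
\begin{equation}
\alpha=\frac{32\pi^3\hbar a^4}{\mu}\,{\cal L}_0\,N,\quad
N=\frac{2(\arcsin c-\epsilon c)}{\pi c\,\tanh\pi s_0}.
\end{equation}
Its expansion is $N=1-4\epsilon/\pi+O(\epsilon^2)$. The first term agrees with Eq.(\ref{lowT}). To test the second we use Eq.(\ref{F2}) with $a=1$, $\Gamma(r,1)\propto r$ and ${\rm Re}\,\omega(r,1)=-4r/[\pi(r^2-1)^2]$. The substitution $t=(r-1)/(r+1)$ gives
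\begin{equation*}
\frac{F^{(2)}}{F_0}=\frac{\epsilon}{\pi}\;{\rm Pf}\!\int_{-1}^1\frac{(1+t)^3}{t^3}\,dt
=-\frac{4\epsilon}{\pi},
\end{equation*}
in exact agreement.

Near unitarity we use the substitution $\epsilon p=\kappa\sinh t$ of \cite{minlos}, with $k=i\kappa$. For $a_{11}=0$ it turns Eq.(\ref{exact}) into $[\Delta(-i\partial_t)+1/(\kappa a\cosh t)]f=0$ for the odd function $f=p\,\xi A(p)$, where
\begin{equation*}
\Delta(s)=1-\frac{\sinh(s\arcsin c)}{\epsilon c\,s\cosh(\pi s/2)} .
\end{equation*}
The first Born phase shift is
\begin{equation*}
-\frac{2}{\kappa a\,\Delta'(s_0)}\int_0^\infty\frac{\sin^2 s_0t}{\cosh t}\,dt .
\end{equation*}
We continue it to positive energy and use $|s_{11}|=e^{-\pi s_0}$ at unitarity \cite{pw}. For any mass ratio this yields
\begin{equation}
F\approx\pi s_0-\frac{B}{ka},\qquad
B=\frac{\pi(1-{\rm sech}\,\pi s_0)}{\Delta'(s_0)} .
\end{equation}
For small $\epsilon$ we have $\Delta\approx1-e^{-\epsilon s}/\epsilon s$, and both terms of Eq.(\ref{high}) are recovered. Table \ref{tab} shows that all three exact numbers are reproduced to about 5\% or better for Cs-Cs-Li.

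\begin{table}[h]
\caption{Exact limits for Cs-Cs-Li with $a_{11}=0$, compared with the mass expansion.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
 & Exact & Expansion\\ \hline
Threshold factor $N$ (two orders) & 0.663 & 0.629\\ \hline
$F$ at unitarity & 6.23 & 6.12\\ \hline
Slope $B$ & 4.03 & 3.91\\ \hline
\end{tabular}
\end{table}

\subsection{The Cs-Cs-Li recombination}

The numerical zero-range analysis of the data near 843~G \cite{ulmanis} places resonances at $a=350$, $1777$, $9210$ and $46635\,a_0$, where $a_0$ is the Bohr radius. The corresponding values of $-a_{11}$ are $1218$, $1493$, $1548$ and $1559\,a_0$.

At 450~nK we have $1/p_T\approx1680\,a_0$. The first three resonances then have $2\pi\epsilon\tau\approx0.08$, $2$ and $55$. They lie before, within and beyond the saturation described by Eq.(\ref{swave}), consistent with the fading of the third peak at this temperature. At the first resonance Eq.(\ref{G0}) gives an enhancement $G_0\approx20$ at $T=0$ and $G_0\approx12$ at 450~nK. Without the Cs-Cs interaction the same temperature would change $G_0$ by only 2\%.

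The peak spacings test the phase. At $E=0$, Eq.(\ref{theta1}) gives
\begin{equation*}
\Theta_1=\epsilon\left[1/2-b+b^2e^bE_1(b)\right].
\end{equation*}
With the lengths above and $e^{\pi/s_0}=4.88$, the successive ratios are $5.10$, $5.07$ and $4.95$. The numerical values are $5.08$, $5.18$ and $5.06$ \cite{ulmanis}. First order thus explains why the ratios exceed $4.88$, but it underestimates the last two excesses by a sizeable fraction.

The second order accounts for much of this difference where it is elementary. For $|a_{11}|\ll a$ the change in $\omega_1(x)$ is $4a_{11}/\pi x^3$. Equations (\ref{theta1}) and (\ref{theta2}), with the same substitution $t=(r-a)/(r+a)$, give the phase change
\begin{equation*}
-\frac{\epsilon a_{11}}{a}\left(1+\frac{32\epsilon}{3\pi}\right).
\end{equation*}
The bracket is close to 2 and raises the last ratio to about $5.03$.

Cs-Li is evidently only moderately far into the asymptotic regime. The second order lowers the threshold rate by more than a third and can double a small phase shift. For this mixture the leading-order thermal formulas are semi-quantitative, and precision fits still require the numerical method of \cite{pw}.

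\section{Discussion and Outlook}

We have obtained the finite-energy Efimov reflection amplitude of the heavy-heavy-light system analytically at large mass ratio, starting from the full zero-range equation with both scattering lengths. The leading term covers all energies, and the next term is explicit at low energy. For complete absorption the recombination coefficient at any temperature is Eq.(\ref{swave}) for the $s$-wave and Eq.(\ref{allL}) for all Efimov waves.

The results have a common origin. The light atom is captured when the heavy atoms are a distance $|a_{12}|$ apart, so the loss counts heavy pairs at that distance. This accounts for the enhancement at negative $a_{11}$ and for its temperature dependence. It also predicts the minimum near $|a_{12}|=a_{11}$, whose observation requires $a_{11}$ well above the van der Waals length and a separation of deep from shallow dimer products. The $a_{12}^2/T$ law needs mass ratios larger than that of Cs-Li to extend over a wide range.

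We have not compared the formulas with a numerical solution at intermediate energies, and such a comparison would establish their accuracy for specific mixtures. Since Eq.(\ref{exact}) holds for any heavy-heavy Hamiltonian $h$, a natural next step is to include the van der Waals tail. We expect this to replace $v_L$ by the true scattering waves. Tuning $a_{12}$ would then scan the pair correlation function of the heavy gas.

\begin{thebibliography}{99}
\bibitem{efimov} V. Efimov, Phys. Lett. B {\bf 33}, 563 (1970); Nucl. Phys. A {\bf 210}, 157 (1973).
\bibitem{braaten} E. Braaten and H.-W. Hammer, Phys. Rep. {\bf 428}, 259 (2006).
\bibitem{pires} R. Pires {\it et al.}, Phys. Rev. Lett. {\bf 112}, 250404 (2014).
\bibitem{tung} S.-K. Tung {\it et al.}, Phys. Rev. Lett. {\bf 113}, 240402 (2014).
\bibitem{ulmanis} J. Ulmanis {\it et al.}, Phys. Rev. A {\bf 93}, 022707 (2016), arXiv:1509.05585.
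\bibitem{hafner} S. H\"afner {\it et al.}, Phys. Rev. A {\bf 95}, 062708 (2017), arXiv:1701.08007.
\bibitem{mikkelsen} M. Mikkelsen, A. S. Jensen, D. V. Fedorov, and N. T. Zinner, J. Phys. B {\bf 48}, 085301 (2015), arXiv:1501.05137.
\bibitem{fedorov} D. V. Fedorov, M. Mikkelsen, A. S. Jensen, and N. T. Zinner, arXiv:1503.04024.
\bibitem{pw} D. S. Petrov and F. Werner, Phys. Rev. A {\bf 92}, 022704 (2015), arXiv:1502.04092.
\bibitem{rem} B. S. Rem {\it et al.}, Phys. Rev. Lett. {\bf 110}, 163202 (2013).
\bibitem{hhp} K. Helfrich, H.-W. Hammer, and D. S. Petrov, Phys. Rev. A {\bf 81}, 042715 (2010), arXiv:1001.4371.
\bibitem{acharya} B. Acharya, C. Ji, and L. Platter, arXiv:1606.04508.
\bibitem{emmons} S. B. Emmons, D. Kang, B. Acharya, and L. Platter, arXiv:1706.09458.
\bibitem{dincao} J. P. D'Incao and B. D. Esry, Phys. Rev. Lett. {\bf 103}, 083202 (2009), arXiv:0905.0772.
\bibitem{giannakeas} P. Giannakeas and C. H. Greene, Phys. Rev. Lett. {\bf 120}, 023401 (2018), arXiv:1706.10280.
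\bibitem{fonseca} A. C. Fonseca, E. F. Redish, and P. E. Shanley, Nucl. Phys. A {\bf 320}, 273 (1979).
\bibitem{demkov} Yu. N. Demkov, Sov. Phys. JETP {\bf 19}, 762 (1964).
\bibitem{devdariani} A. Z. Devdariani and Yu. N. Demkov, Teor. Mat. Fiz. {\bf 21}, 74 (1974).
\bibitem{stm} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP {\bf 4}, 648 (1957).
\bibitem{helfrich} K. Helfrich and H.-W. Hammer, J. Phys. B {\bf 44}, 215301 (2011), arXiv:1107.0869.
\bibitem{minlos} R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP {\bf 14}, 1315 (1962).
\end{thebibliography}

\end{document}
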